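\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\st}[1]{\mathsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{On aperiodic tile sets in which every rectangle extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an aperiodic set of Wang tiles for which every correctly tiled rectangle extends to a tiling of the plane. In fact every word of edge colors can be matched by a layer of tiles, from any of the four sides. So aperiodic tilings can be grown layer by layer, from any rectangular seed and with arbitrary legal choices, without backtracking. This settles the layer-by-layer form of Penrose's growth problem. Every invariant measure on the resulting tilings has the dyadic odometer as a factor. We also show that the existence of a periodic tiling is undecidable for tile sets with this matching property.
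\end{abstract}

\maketitle

\section{Introduction}

In the terminology that goes back to Wang \cite{Wa61}, a \textbf{tile set} is a finite collection of unit squares with colored edges. A \textbf{patch} is an assignment of tiles to a subset of $\ZZ^2$ in which adjacent tiles agree on their common edge, and a \textbf{tiling} is a patch on all of $\ZZ^2$. A tiling is \textbf{periodic} if it is invariant under a subgroup of finite index. A tile set is \textbf{aperiodic} if it admits tilings and none of them is periodic.

Penrose \cite{Pe89} asked how an aperiodic structure could ever grow, given that one can lay tiles without breaking any matching rule and still reach a patch that belongs to no tiling. Such a patch is called a \textbf{deception}. Dworkin and Shieh \cite{DS95} showed that deceptions are a general feature of aperiodic matching rules in the plane. For Wang tiles they cannot be avoided even among patches of three tiles: every aperiodic tile set has an L-shaped deception (Proposition \ref{prop:L}). This says nothing about growth in which a whole row or column is added at each step, so that the patch is always a rectangle.

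\begin{question}\label{q:main}
Does every aperiodic tile set have a rectangular deception?
\end{question}

This is the layer-by-layer form of Penrose's problem. We have not found it stated in print in these words. The following example shows how the mechanism that forces aperiodicity tends to produce rectangular deceptions.

\begin{example}[A deception in Kari's tile set]
In Kari's tile set \cite{Ka96} the horizontal edges carry digits, and each row multiplies their average by $2$ or by $2/3$. The rows of the first kind read digits in $\{0,1\}$ and write digits in $\{1,2\}$. One of their tiles reads $1$ and writes $1$, so three copies of it can be stacked. In a tiling containing this column, the middle row would both read and write the constant sequence $1$, while doubling its average. So the column is a deception.
\end{example}

We show that the answer to Question \ref{q:main} is negative, in a strong sense. Call a tile set \textbf{complete} if every finite word of colors is the north side of a row of tiles, the south side of a row, the west side of a column and the east side of a column.

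\begin{thm}\label{thm:main}
There exists a complete aperiodic tile set $\T$.
\end{thm}

\begin{cor}\label{cor:main}
There exists an aperiodic tile set for which every rectangular patch extends to a tiling.
\end{cor}

The tilings by $\T$ have long-range order, even though an arbitrary word can be prescribed along any one line. Let $\ZZ_2$ denote the $2$-adic integers. The \textbf{dyadic odometer} is the action of $\ZZ^2$ on $\ZZ_2\times\ZZ_2$ by translations.

\begin{thm}\label{thm:odometer}
The tile set $\T$ can be chosen so that every translation-invariant probability measure on its tilings has the dyadic odometer as a factor.
\end{thm}

A complete tile set always tiles the plane, so Berger's undecidability theorem \cite{Be66} has no counterpart in this class. The theorem of Gurevich and Koryakov \cite{GK72} on periodic tilings does have one:

\begin{thm}\label{thm:undecidable}
There is no algorithm that decides, given a complete tile set, whether it admits a periodic tiling.
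\end{thm}

Earlier growth procedures for aperiodic tilings, such as those of Onoda, Steinhardt, DiVincenzo and Socolar \cite{OSDS88} and of Fernique and Galanov \cite{FG20}, steer clear of deceptions by restricting the seed and the tiles that may be added. In Theorem \ref{thm:main} any rectangular seed and any legal layer will do. The closest result we know about extension properties goes in the opposite direction. Salo \cite{Sa24} proved that a nonempty $\ZZ^d$-subshift has periodic points if the valid ways of adding one site to a convex pattern, keeping it convex, are determined locally.

Two limitations should be mentioned. The space of tilings by $\T$ is not minimal. Also, finding a legal layer requires a scan of the side being covered, so the growth is not a process of bounded range.

Our construction uses two known ideas. Section \ref{sec:corner} is a variant of Robinson's hierarchical tiling \cite{Ro71}, made deterministic by diagonal signals as in Kari \cite{Ka92}. Dividing a row into zones that compute and then merge, as we do in Section \ref{sec:zones}, is a technique from the study of limit measures of cellular automata \cite{BDPST15,HS18}. A cellular automaton on a full shift always has periodic space-time diagrams. We avoid them by letting the zones merge nondeterministically, and by creating a new zone only where a deterministic aperiodic tiling breaks down.

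\section{Complete tile sets and deceptions}

The site $(i,j)\in\ZZ^2$ lies in column $i$ and row $j$, where $i$ increases to the east and $j$ increases to the \emph{south}. The horizontal edges between two consecutive rows form a \textbf{level}.

\begin{proof}[Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}]
By completeness, a rectangular patch can be enlarged by one row or column on any side. Doing this on the four sides in turn, forever, produces a tiling.
\end{proof}

The next observation is a simple case of the phenomenon in \cite{Sa24}. It shows that Corollary \ref{cor:main} cannot be extended to rectangles with one corner removed.

\begin{prop}\label{prop:L}
Every aperiodic tile set has a patch on $\{(0,0),(1,0),(0,1)\}$ that does not extend to the site $(1,1)$.
\end{prop}

\begin{proof}
Suppose that a tile set admits a tiling and that every such patch extends. Fix one extension for each. Let $\Delta_k=\{(i,j): i+j=k\}$. The patches on $\Delta_0\cup\Delta_1$ form a nonempty one-dimensional shift of finite type, so one of them is invariant under $(p,-p)$ for some $p\geq 1$.

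No two sites of $\Delta_k$ are adjacent. The chosen extensions therefore turn a patch on $\Delta_k\cup\Delta_{k+1}$ into a patch on $\Delta_{k+1}\cup\Delta_{k+2}$, by a rule that commutes with translations. After translating by $(-k,0)$, there are only finitely many such patches invariant under $(p,-p)$. So the sequence we obtain is eventually periodic, and its periodic part gives a periodic tiling.
\end{proof}

We will treat periodic tilings and invariant measures together.

\begin{defn}[Recurrent tilings]
A tiling is \textbf{recurrent} if each finite patch in it reappears under arbitrarily long translations in each of the four axis directions.
\end{defn}

Periodic tilings are recurrent. By the Poincar\'e recurrence theorem, so is almost every tiling with respect to an invariant probability measure.

\begin{remark}\label{rem:monotone}
Consider a quantity attached to the sites of a row or column of a recurrent tiling, each value of which is determined by a finite patch around the site. If the quantity is monotone, then it is constant, because every value it takes is taken again arbitrarily far away in both directions.
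\end{remark}

\section{A deterministic tiling that grows from a corner}\label{sec:corner}

\begin{defn}[Seeded tile sets]
A tile set is \textbf{deterministic} if each tile is determined by its west and north colors. It is \textbf{seeded} if it is deterministic and has a patch on the quadrant $\{i,j\geq 1\}$ whose western boundary has constant color and whose northern boundary has constant color. We denote both boundary colors by $0$, and call this patch the \textbf{standard quadrant}. Its levels are numbered from $0$, starting with the northern boundary.
\end{defn}

\begin{prop}\label{prop:Y}
There is a seeded tile set $\Y$ with the following property. Each tiling by $\Y$ determines a decreasing sequence $L_0\supset L_1\supset\cdots$, where $L_k$ is a coset of $2^k\ZZ^2$, in a way that is Borel and commutes with translations. In particular, $\Y$ has no periodic tiling.
\end{prop}

The last assertion follows from the preceding one, because a period preserves each $L_k$ and so lies in $2^k\ZZ^2$ for all $k$.

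\subsection{The standard quadrant}
Let $v$ be the $2$-adic valuation, with $v(0)=\infty$. A point $(i,j)$ with $i,j\geq 0$ has \textbf{type} $X$ if $v(i)=v(j)$, type $C$ if $v(i)>v(j)$, and type $R$ if $v(i)<v(j)$.

\begin{lem}\label{lem:diagonal}
On each diagonal $i-j=e$ with $e\neq 0$, the points that are not of type $X$ alternate between types $C$ and $R$. The first point of the diagonal is one of them.
\end{lem}

\begin{proof}
Let $s=v(e)$. If $v(i)<s$ then $v(j)=v(i)$. If $2^s$ divides $i$, then $i/2^s$ and $j/2^s$ are integers of opposite parity, and the type is $C$ or $R$ according to whether $i/2^s$ is even or odd. The first point has $i=0$ or $j=0$, so it falls in the second case.
\end{proof}

For $i\neq j$, let $\delta(i,j)$ be the type of $(i-r,j-r)$, where $r\geq 0$ is least such that this type is not $X$. Put $\delta(i,i)=R$. For $i\geq 0$ and $j\geq 1$ let
\[
a(i,j)=\lfloor i/2^{v(j)}\rfloor \bmod 4,\qquad
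\lambda(i,j)=\begin{cases} j/2^{v(j)} \bmod 4 & \text{if } i\geq 2^{v(j)},\\ \bot & \text{otherwise.}\end{cases}
\]
Define colors by
\begin{align*}
E(i,j)&=\big(a(i,j),\ \lambda(i,j),\ \delta(i,j),\ i\bmod 2,\ j \bmod 2\big) && (i\geq 0,\ j\geq 1),\\
S(i,j)&=\big(a(j,i),\ \lambda(j,i),\ \delta(i-1,j),\ j\bmod 2,\ i \bmod 2\big) && (i\geq 1,\ j\geq 0),
\end{align*}
except that the last entry of $E(0,j)$ and of $S(i,0)$ is replaced by $\bot$. At the site $(i,j)$ with $i,j\geq 1$, place the tile with west color $E(i-1,j)$, east color $E(i,j)$, north color $S(i,j-1)$ and south color $S(i,j)$. Let $\Y$ be the finite set of tiles that occur. The boundary colors
\[
E(0,j)=(0,\bot,C,0,\bot),\qquad S(i,0)=(0,\bot,R,0,\bot)
\]
are constant.

We call the first two entries of a west or east color the \textbf{phase} and the \textbf{label} of the row. Those of a north or south color are the phase and the label of the column. Reading from west to east and from north to south, every tile of $\Y$ has the following properties.

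\begin{enumerate}
\item[(Y1)] At type $X$ both phases increase by one, from even to odd. At type $C$ the row phase increases by one, from odd to even, and the column phase is unchanged. Type $R$ is the same with rows and columns exchanged.
\item[(Y2)] At type $X$ the outgoing label of the row equals the outgoing phase of the column, and vice versa. A label changes only at type $X$, and only if it was $\bot$.
\item[(Y3)] At type $C$ with outgoing row phase $2$, the column phase is even if the row label is $1$, and odd if the row label is $3$.
\end{enumerate}

For (Y1), note that $\lfloor i/2^{v(j)}\rfloor$ increases at $i$ exactly when $v(i)\geq v(j)$, and that the new value is odd exactly when $v(i)=v(j)$. In particular the type can be read from the tile. For (Y2), note that the label of row $j$ is set at $i=2^{v(j)}$, and that $a(j,i)=j/2^{v(j)}\bmod 4$ when $v(i)=v(j)$. In (Y3) we have $j=2^kj'$ with $j'$ odd and $v(i)=k+1$. The column phase is then $\lfloor j'/2\rfloor \bmod 4$ and the row label is $j'\bmod 4$.

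\begin{lem}
The tile set $\Y$ is deterministic, and hence seeded.
\end{lem}

\begin{proof}
By (Y1), the type is $X$ if both incoming phases are even. It is $C$ if only the incoming row phase is odd, and $R$ if only the incoming column phase is odd. If both are odd, the type is not $X$. By Lemma \ref{lem:diagonal} it is then the opposite of $\delta(i-1,j-1)$, which is part of the north color.

Given the type, (Y1) and (Y2) determine the outgoing phases and labels. The entry $\delta(i,j)$ equals $\delta(i-1,j-1)$ at type $X$, and equals the type otherwise. The entry $\delta(i-1,j)$ is copied from the west color. The fourth entries of the west and north colors give the parities of $i$ and $j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Y}}
Fix a tiling of the plane by $\Y$. Say that a row or column has an \textbf{event} at a site if its phase changes there. We construct, for each $k\geq 0$, cosets $I_k,J_k$ of $2^k\ZZ$ and cosets $I_k'\subset I_k$, $J_k'\subset J_k$ of $2^{k+1}\ZZ$ such that:
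\begin{enumerate}
\item[(a)] all events of the columns in $I_k$ and of the rows in $J_k$ lie in $I_k\times J_k$;
\item[(b)] all tiles in $I_k'\times J_k'$ have type $X$.
\end{enumerate}

In a tiling of the plane every color is an east or a south color, so its last entry is not $\bot$. The parities recorded by the tiles therefore agree with the actual coordinates up to a global translation. Take $I_0=J_0=\ZZ$, and let $I_0'\times J_0'$ be the set of tiles that record two odd coordinates. These tiles have type $X$.

Assume (a) and (b) for $k$, and put $I_{k+1}=I_k\setminus I_k'$ and $J_{k+1}=J_k\setminus J_k'$. Consider a row in $J_k'$. Its phase is odd just after each column of $I_k'$ and even just before the next one. By (a), the only possible event between them is at the midpoint. So all tiles in $I_{k+1}\times J_k'$ have type $C$, and the columns in $I_{k+1}$ have no events there. Symmetrically, all tiles in $I_k'\times J_{k+1}$ have type $R$. This proves (a) for $k+1$.

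A column $i\in I_k'$ contains tiles of type $X$ arbitrarily far north, so by (Y2) its label is a constant $\mu_i\in\{1,3\}$. Again by (Y2), every row in $J_k'$ has phase $\mu_i$ just after column $i$. That phase increases by $2$ from one column of $I_k'$ to the next, so $\mu_i$ alternates between $1$ and $3$. Likewise the rows $j\in J_k'$ have constant labels $\lambda_j$, which alternate. Put
\[
I_{k+1}'=\{i+2^k: i\in I_k',\ \mu_i=1\},\qquad J_{k+1}'=\{j+2^k: j\in J_k',\ \lambda_j=1\}.
\]
These are cosets of $2^{k+2}\ZZ$ contained in $I_{k+1}$ and $J_{k+1}$.

Let $(i,j)\in I_{k+1}'\times J_{k+1}'$. The tiles at $(i,j-2^k)$ and $(i,j+2^k)$ have type $C$ and outgoing row phase $2$, and their row labels are $1$ and $3$ respectively. By (Y3), the phase of column $i$ is even at the first and odd at the second. By (a), the only possible event of the column between them is at $(i,j)$. It takes an even phase to an odd one, so by (Y1) the tile at $(i,j)$ has type $X$. This proves (b) for $k+1$.

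Each step is determined by finitely many tiles and does not depend on the choice of origin. So $L_k=I_k\times J_k$ has the required properties. \qed

\section{Zones, and completeness in one direction}\label{sec:zones}

In this section $\Y$ is any seeded tile set. We build from it a tile set $\D=\D(\Y)$ that can be continued southward from an arbitrary word.

A level will be divided into zones, each of which runs a binary counter and a copy of $\Y$. Where $\Y$ cannot be continued, the zone splits. Zones whose counters are full merge in pairs, and a merged zone restarts from the corner of the standard quadrant. From then on it can never split, and this irreversibility excludes periodic tilings.

\subsection{The tiles}
The north and south colors of $\D$ form the set $V$ of all triples $(y,\beta,m)$, where $y$ is a north or south color of $\Y$, $\beta\in\{0,1\}$ is a \textbf{digit}, and $m\in\{0,1\}$. An edge with $m=1$ is a \textbf{marker}. The west and east colors are pairs $(h,s)$, where $h$ is a west or east color of $\Y$ and $s$ is one of the \textbf{statuses}
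\[
\st{carry},\quad \st{done},\quad \st{wait},\quad \st{first},\quad \st{second}.
\]
There is one tile for each choice of a north color $(y,\beta,m)$, a west color $(h,s)$ and an auxiliary pair $(h_0,s_0)$ that meets the requirements below.

\begin{enumerate}
\item[(D1)] If $m=0$, then $(h_0,s_0)=(h,s)$. If $m=1$, then $h_0=0$ and we require that:
\begin{itemize}
\item $s\neq\st{carry}$ and $s_0\neq\st{done}$;
\item $s_0=\st{second}$ if and only if $s=\st{first}$;
\item $s$ and $s_0$ are not both $\st{wait}$.
\end{itemize}
\item[(D2)] If $s_0\in\{\st{wait},\st{first},\st{second}\}$, we require that $\beta=1$.
\item[(D3)] If $s_0\in\{\st{first},\st{second}\}$, the east color is $(0,s_0)$. The south color is $(0,0,m)$ for $\st{first}$ and $(0,0,0)$ for $\st{second}$.
\item[(D4)] If $s_0\in\{\st{carry},\st{done},\st{wait}\}$, the east color is $(h',s')$ and the south color is $(y',\beta',m')$, where
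\[
(s',\beta')=\begin{cases}(\st{carry},0)&\text{if } s_0=\st{carry} \text{ and } \beta=1,\\ (\st{done},1)&\text{if } s_0=\st{carry} \text{ and } \beta=0,\\ (s_0,\beta)&\text{otherwise.}\end{cases}
\]
If $\Y$ has a tile with west color $h_0$ and north color $y$, then $h'$ and $y'$ are its east and south colors, and $m'=m$. If it has none, then $h'=0$, $y'=0$ and $m'=1$. We call the latter case a \textbf{failure}.
\end{enumerate}

Cutting a word over $V$ just before each marker divides it into \textbf{zones}. The \textbf{counter} of a finite zone is the number written by its digits, with the least significant digit on the west. The zone is \textbf{full} if all its digits are $1$.

Consider a zone that begins with a marker and is followed by a marker. The row below it treats it in one of three ways, according to the value of $s_0$ at its first site.
\begin{itemize}
\item The zone \textbf{counts} ($s_0=\st{carry}$). It is not full, and its counter increases by one.
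\item The zone \textbf{waits} ($s_0=\st{wait}$). It is full and its digits are unchanged. Two adjacent zones cannot both wait.
\item The zone \textbf{merges} with a neighbor ($s_0=\st{first}$ for the western zone of the pair and $s_0=\st{second}$ for the eastern one). Both are full. On the next level they form a single zone, in which all $y$-components and digits are $0$.
\end{itemize}
Markers are created only by failures and are deleted only by merges. Each merge deletes one marker.

\begin{lem}\label{lem:total}
Every finite word over $V$ is the north side of a row of tiles of $\D$.
\end{lem}

\begin{proof}
Divide the word into zones, the first of which may lack a marker. Give the initial status $\st{carry}$ to each zone that is not full. In each maximal run of full zones, pair the zones from west to east and give each pair the statuses $\st{first},\st{second}$. If one zone is left over, give it the status $\st{wait}$.

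As the west color of the row take $(0,\st{done})$ if the word begins with a marker, and otherwise take $(0,s)$, where $s$ is the initial status of the first zone. A zone that is not full ends in status $\st{done}$, so (D1) holds at every marker. Requirement (D2) holds because those statuses are used only in full zones. Rules (D3) and (D4) impose no further requirements.
\end{proof}

\subsection{Recurrent tilings}

\begin{lem}\label{lem:nomarkers}
A recurrent tiling by $\D$ has no markers.
\end{lem}

\begin{proof}
Suppose that it has one. By recurrence, levels that contain a marker occur arbitrarily far north, and on each of them the markers are unbounded in both directions. If a level has this last property then so does the next, because the marker preceding a deleted marker is kept. So every level is divided into finite zones.

Call a zone of width $w$ \textbf{proper} if its $y$-components are the first $w$ colors of some level of the standard quadrant. Two facts follow from the rules.
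\begin{enumerate}
\item[(i)] The zone produced by a merge is proper, since it agrees with level $0$.
\item[(ii)] If a proper zone counts or waits, no failure occurs in it, and the same columns form a proper zone on the next level.
\end{enumerate}
For (ii), note that $h_0=0$ at the marker. Since $\Y$ is deterministic, rule (D4) then reproduces the first $w$ tiles of the next row of the standard quadrant. The marker of the zone and the marker after it both survive, since the zone does not merge.

Let $P_t$ be the set of columns that lie in a proper zone on level $t$. By (i) and (ii), $P_t\subseteq P_{t+1}$. Whether a column belongs to $P_t$ is determined by a finite patch, so by Remark \ref{rem:monotone} the set $P=P_t$ does not depend on $t$.

In a column of $P$ a marker is never created, by (ii). In a column outside $P$ a marker is never deleted, by (i). By Remark \ref{rem:monotone}, all levels have the same markers. Hence there are no merges, and all levels have the same zones. The counter of each zone is now nondecreasing, so it is constant, and no zone ever counts. Thus all zones wait. This contradicts the rule that adjacent zones cannot both wait.
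\end{proof}

\begin{prop}\label{prop:D}
In a recurrent tiling by $\D$, the components $h$ and $y$ form a tiling by $\Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nomarkers} there are no markers. So the only possible change of status along a row is from $\st{carry}$ to $\st{done}$, and by Remark \ref{rem:monotone} the status is constant along each row. In particular a digit never changes from $0$ to $1$, and by Remark \ref{rem:monotone} the digits are constant along each column.

A row with constant status $\st{carry}$, $\st{first}$ or $\st{second}$ changes its digits from $1$ to $0$, so there are no such rows. Every tile therefore falls under (D4) with $h_0=h$. None of them is a failure, since a failure creates a marker.
\end{proof}

\section{Completeness in four directions}\label{sec:four}

Take four copies of $\D$ with pairwise disjoint sets of colors, rotated by $0$, $90$, $180$ and $270$ degrees. In each copy, call the former north side of a tile its \textbf{back} and the former south side its \textbf{front}. Let $K$ be the set of all colors of all four copies. For each copy, fix a map $\pi$ from $K$ onto its version of $V$ that is the identity on that version of $V$.

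The \textbf{family} associated with a copy consists of all tiles obtained from a tile of that copy by replacing its back color $c$ with a color in $\pi^{-1}(c)$. Let $\widehat{\D}$ be the union of the four families. Thus a tile may show a color of another family on its back, and nowhere else.

\begin{lem}\label{lem:four}
The tile set $\widehat{\D}$ is complete. Every recurrent tiling by $\widehat{\D}$ is a tiling by one of the four rotated copies of $\D$.
\end{lem}

\begin{proof}
Let $u$ be a finite word over $K$. By Lemma \ref{lem:total}, each copy has a layer of tiles whose back is $\pi(u)$. So each family has a layer whose back is $u$. The four backs face the four directions, and completeness follows.

In any tiling, the neighbor in front of a tile belongs to the same family as that tile. Indeed, on their common edge the neighbor shows a color of that family. If the neighbor belonged to another family, this edge would have to be its back. It would then face the same way as the first tile, and the direction determines the family.

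By Remark \ref{rem:monotone}, in a recurrent tiling the whole column through a tile that faces north or south belongs to one family. So does the whole row through a tile that faces east or west. Every row meets every column, so the two cases cannot both occur. After a rotation, we may assume that all tiles face north or south. The common edge of two horizontally adjacent tiles is then the back of neither, so they belong to the same family.

Thus only one family occurs. The back color of each tile is the front color of another, so it is fixed by $\pi$. Hence all tiles belong to the corresponding copy of $\D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:odometer}]
Let $\Y$ be given by Proposition \ref{prop:Y}, let $\D=\D(\Y)$, and let $\T=\widehat{\D}$. By Lemma \ref{lem:four}, $\T$ is complete, and in particular it admits tilings.

By Lemma \ref{lem:four} and Proposition \ref{prop:D}, each recurrent tiling by $\T$ projects, tile by tile, to a rotated tiling by $\Y$. Rotations by right angles preserve the lattices $2^k\ZZ^2$. So Proposition \ref{prop:Y} gives a Borel map, commuting with translations, from the recurrent tilings by $\T$ to
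\[
\varprojlim \ZZ^2/2^k\ZZ^2=\ZZ_2\times\ZZ_2 .
\]
The dyadic odometer is a free action and periodic tilings are recurrent, so $\T$ has no periodic tiling. This proves Theorem \ref{thm:main}. For any invariant probability measure the map is defined almost everywhere. It carries that measure to the Haar measure, which is the only invariant probability measure of the odometer. This proves Theorem \ref{thm:odometer}.
\end{proof}

\section{Periodic tilings by complete tile sets}

We use the standard simulation of Turing machines by tiles, in the following form.

\begin{lem}\label{lem:TM}
From a Turing machine $M$ one can compute a seeded tile set $\Y_M$ with no periodic tiling, together with a set of \textbf{halting} colors on its horizontal edges, such that the following holds. A halting color occurs in the standard quadrant if and only if $M$ halts on the blank tape, and every edge below a halting color in the same column is also halting.
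\end{lem}

\begin{proof}
Simulate $M$ by a cellular automaton of radius one, and compose it with a shift by one cell to the east. The new symbol at $i$ then depends on the old symbols at $i-2$, $i-1$ and $i$, and the non-blank part never spreads to the west.

Let the horizontal edges carry the symbols. Let the vertical edges carry the last two symbols read in the row, with the west color $0$ standing for two blanks. The north color $0$ is an additional symbol. A tile that reads it writes the initial state if its west color is $0$, and a blank otherwise. Add to the horizontal edges a flag that is raised when a halting state is written and is then copied southward. The halting colors are those with the flag raised.

This tile set is seeded. Let $\Y_M$ be its product with the tile set of Proposition \ref{prop:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Enlarge $\D(\Y_M)$ to a tile set $\D_M$ by allowing a fourth operation: a full zone that contains a halting color may \textbf{restart} by itself. To do this, add two statuses $\st{search}$ and $\st{found}$. In (D2) and (D3) they are treated like $\st{first}$, except that the east status is $\st{found}$ when $s_0=\st{search}$ and $y$ is halting. In (D1) they are distinct from the five old statuses, and at a marker we also require $s\neq\st{search}$ and $s_0\neq\st{found}$.

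The set $V$ is unchanged and no tile was removed, so Lemma \ref{lem:total} holds for $\D_M$. This is all that the proof of Lemma \ref{lem:four} used. So $\widehat{\D}_M$ is complete, and it has a periodic tiling if and only if $\D_M$ has one. We show that this happens exactly when $M$ halts.

Suppose that $M$ halts. For large $w$, the first $w$ colors on level $2^w-1$ of the standard quadrant include a halting color. Divide a level into zones of width $w$, with all $y$-components and digits $0$. Let every zone count $2^w-1$ times and then restart. This returns to the initial level, so it gives a periodic tiling.

Suppose that $M$ does not halt, and consider a periodic tiling by $\D_M$. If it has a marker, we argue as in Lemma \ref{lem:nomarkers}. A restart keeps all markers and produces a proper zone, so again $P_t\subseteq P_{t+1}$ and $P_t$ is constant. A zone that restarts was therefore proper already. But proper zones contain no halting color, so there are no restarts, and the rest of that proof gives a contradiction.

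If the tiling has no marker, the proof of Proposition \ref{prop:D} applies. The only new change of status is from $\st{search}$ to $\st{found}$, and rows with either of these statuses change their digits from $1$ to $0$. We obtain a periodic tiling by $\Y_M$, which is impossible.

The theorem now follows from the undecidability of the halting problem.
\end{proof}

\section{Concluding remarks and further directions}

\subsection{Minimal tile sets}
A tile set is \textbf{minimal} if all its tilings contain the same finite patches. The tile set $\T$ is not minimal, since each of its four families tiles the plane by itself. Theorem \ref{thm:odometer} provides order only in the measure-theoretic sense.

\begin{question}
Is there a minimal aperiodic tile set without rectangular deceptions?
\end{question}

\subsection{Other shapes}
Lemma \ref{lem:four} depends on there being only two axes of growth. A tile that faces south never stands behind a new layer added on the east side, so a family never has to be cut off by another one. With three or more directions this is no longer true.

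\begin{question}
Let $N$ be a finite set of rational directions. Is there a nonempty $\ZZ^2$-subshift of finite type without periodic points in which every locally admissible pattern on a convex lattice polygon with sides parallel to $N$ is globally admissible? Is there one for Euclidean discs?
\end{question}

Corollary \ref{cor:main} answers the first question when $N$ consists of the two axes. By \cite{Sa24}, no single subshift can do this for all convex shapes.

\end{document}
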